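# Stable and Gumbel fluctuations between the quenched and annealed regimes for a random walk on random obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the survival probability at time $t$ of a simple random walk among Bernoulli obstacles on $\mathbb Z^d$, averaged over starting points in a box of radius $L(t)$. Ben Arous, Molchanov and Ramírez found thresholds $\gamma_1<\gamma_2$ for the growth of $L(t)$ above which a law of large numbers and a central limit theorem hold. For every $d\ge2$ we determine the limit laws in the remaining regimes. They are stable of index $(\gamma/\gamma_1)^{(d+2)/d}$ for $0<\gamma<\gamma_2$, and Gaussian at $\gamma_2$. In smaller boxes, down to a single site, the logarithm of the survival probability has Gumbel fluctuations. The main step is a ratio limit theorem for the Lifshitz tail, which also gives Poisson statistics for the lowest Dirichlet eigenvalues.

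## 1. Introduction

The survival probability of a random walk among obstacles decays at one rate in a typical environment and at another on average. Ben Arous, Molchanov and Ramírez [3] connected these quenched and annealed behaviors by averaging the starting point over a box of radius $L(t)$. Their main theorem gives logarithmic asymptotics when $\log L\ll t^{d/(d+2)}$. For $d\log L=\gamma c_2t^{d/(d+2)}$ it gives a law of large numbers if $\gamma>\gamma_1$ and a central limit theorem if $\gamma>\gamma_2$. Below $\gamma_2$ they obtained limit laws only for $d=1$, where the lattice prevents these laws from being stable. They noted that higher dimensions call for finer information on the tail of the principal eigenvalue.

Stable limits are known for sums of independent exponentials [2], for Weibull potentials [4] (see also [10]) and for one-dimensional white noise [14]. Poisson statistics for extreme eigenvalues are known for doubly exponential potentials [5], and local Poisson statistics for Bernoulli potentials in dimension one [12]. For obstacles in $d\ge2$, Ding and Xu [8] posed the limit of the extremal eigenvalue process as an open problem. The closest results are the tail inequalities of Ding, Fukushima, Sun and Xu [7], and Sznitman's lower bound on the spectral gap for Poissonian obstacles [19].

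Here we find the limit laws in all dimensions $d\ge2$. Measure an eigenvalue by the volume $v$ of the ball having that principal eigenvalue. The Donsker–Varadhan asymptotics [9] say that the integrated density of states is $e^{-\nu v+o(v)}$. Without computing the error term, we show that it changes by $o(1)$ when $v$ changes by a bounded amount.

The proof uses two modifications of a clearing of radius $R$. Shifting the environment by one step in a thin cylinder identifies the slope $-\nu$ on a mesoscopic scale. This is a lattice substitute for the dilations of [19]. Flipping boundary sites of small influence then carries the slope down to bounded scales. There are about $R^{d-1}$ such sites, which explains why $d=1$ is different. This second step follows the idea of Kesten's pattern and ratio theorems for self-avoiding walks [13]. Comparing eigenvalue tails by adding and removing obstacles is an idea of [7], and the use of a quantitative Faber–Krahn inequality follows [8, 18, 19].

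Section 2 contains the statements and Section 3 the spectral estimates. The ratio limit theorem is proved on a torus in Section 4 and transferred to $\mathbb Z^d$ in Section 5. Section 6 treats the stable laws, and Section 7 the intermediate and quenched regimes.

## 2. Notation and results

Fix $d\ge2$ and $0<p<1$, and put $\nu:=|\log(1-p)|$. Under $\mu$, with expectation $\langle\cdot\rangle$, the variables $w(x)\in\{0,1\}$ are independent and $\mu(w(x)=1)=p$. The obstacle set is $\mathcal G:=\{w=1\}$, and the other sites are *vacant*. Let $Z$ be the simple random walk of total jump rate 1, with generator $\Delta$, law $P_x$ and expectation $\mathbf E_x$. Its hitting times of $\mathcal G$ and of $y$ are $\tau$ and $T_y$. We write $\Lambda(x,r)$ and $B(x,r)$ for sup-norm and Euclidean balls, $\Lambda_r:=\Lambda(0,r)$, and

$$p(x,t):=P_x(\tau>t),\qquad S:=\sum_{x\in\Lambda_L}p(x,t).$$

The averaged survival probability of [3] is $p^L=S/|\Lambda_L|$.

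Let $w_d$ be the volume of the unit ball and $\ell_d$ its principal Dirichlet eigenvalue for $-\frac1{2d}\nabla^2$. Put $\mathsf E(v):=\ell_d(w_d/v)^{2/d}$. The constants of [3] are

$$c_1=\mathsf E(d/\nu),\quad c_2=\min_{v>0}\,(\nu v+\mathsf E(v)),\quad \gamma_1=\tfrac2{d+2},\quad\gamma_2=2^{d/(d+2)}\gamma_1 .$$

For finite $D$, let $\lambda(D)=\lambda_1(D)\le\lambda_2(D)\le\cdots$ be the Dirichlet eigenvalues of $-\Delta$ on $D\setminus\mathcal G$, and let $\mathcal M_D(E)$ count those not exceeding $E$. The integrated density of states $N$ is the distribution function of the mean spectral measure at the origin of the Dirichlet operator on $\mathbb Z^d\setminus\mathcal G$. At its continuity points, $N(E)=\lim\langle\mathcal M_{\Lambda_L}(E)\rangle/|\Lambda_L|$. With $N^{-1}(u):=\inf\{E:N(E)\ge u\}$, define

$$E_L=\mathsf E(v_L):=N^{-1}(1/|\Lambda_L|),\qquad \mathsf B:=\frac{v_L}{\ell_d}e^{-tE_L},\qquad \alpha_t:=\frac{d\nu v_L}{2tE_L}.$$

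Let $\mathsf G$ have the Gumbel distribution function $\exp(-e^{-x})$. For $0<\alpha<2$, let $X_\alpha$ be the stable variable with characteristic function

$$\exp\int_0^\infty\big(e^{iuy}-1-iu\,k_\alpha(y)\big)\alpha y^{-\alpha-1}dy,$$

where $k_\alpha(y)$ is $0$, $y\wedge1$ or $y$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

If $1-p$ exceeds the site percolation threshold $p_c$, let $\mathcal C_\infty$ be the infinite vacant cluster. Let $\beta$ be the quenched Lyapunov norm, recalled in (22).

**Theorem 1.** *Let $L=L(t)$ be integer valued. As $t\to\infty$ the following limits hold in distribution.*

(i) Case 1. *Suppose $1-p>p_c$ and $0\le L\le t$. Put*
$$\theta:=\frac{d^2(\log t)^{1+2/d}}{2c_1t},\qquad \mathcal V:=\sum_{z\in\mathbb Z^d}e^{-\theta\operatorname{dist}_\beta(z,\Lambda_L)}.$$
*Conditionally on $\Lambda_L\cap\mathcal C_\infty\neq\varnothing$,*
$$\theta\,\big(\log S+tN^{-1}(1/\mathcal V)\big)\to\mathsf G .$$

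(ii) Case 2. *If $L\ge t$ and $\log L\ll t^{d/(d+2)}$, then $\alpha_t\log(S/\mathsf B)\to\mathsf G$.*

(iii) Cases 3 and 4. *Suppose $d\log L\sim\gamma c_2t^{d/(d+2)}$ with $0<\gamma<\gamma_2$, and let $\alpha:=(\gamma/\gamma_1)^{(d+2)/d}$. Then*
$$(S-A(t))/\mathsf B\to X_\alpha .$$
*Here $A(t)=0$ if $\gamma<\gamma_1$, $A(t)=\langle S\rangle$ if $\gamma>\gamma_1$, and $A(t)$ is a suitable deterministic centering if $\gamma=\gamma_1$.*

(iv) *If $d\log L\sim\gamma_2c_2t^{d/(d+2)}$, there is a deterministic $\varsigma(t)\to\infty$ with $(S-\langle S\rangle)/(\varsigma\mathsf B)\to\mathcal N(0,1)$.*

The cases are numbered as in [3], which covers $\gamma>\gamma_2$. Theorem 1 rests on two spectral results, valid for all $0<p<1$.

**Theorem 2.** *Uniformly for bounded $s$,*
$$\lim_{v\to\infty}\frac{N(\mathsf E(v+s))}{N(\mathsf E(v))}=e^{-\nu s}.$$

**Theorem 3.** *As $L\to\infty$, the points*
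$$\frac{d^2\log L}{2E_L}\,\big(\lambda_j(\Lambda_L)-E_L\big),\qquad j\ge1,$$
*converge jointly in distribution to the ordered points of a Poisson process of intensity $e^xdx$.*

**Remark 1.** The normalizations use a quantile of $N$, for which we have no closed formula. To first order, $\nu v_L\sim d\log L$ and $E_L\sim c_1(\log L)^{-2/d}$. Hence (iii) shows that, in probability, $\log p^L$ for $\gamma<\gamma_1$ and $\log|p^L-\langle p^L\rangle|$ for $\gamma_1<\gamma<\gamma_2$ are asymptotic to $-a(\gamma)c_2t^{d/(d+2)}$, where $a(\gamma)=\gamma+\frac d{d+2}(\gamma/\gamma_1)^{-2/d}$. The exponent in Theorem 2 of [3] is therefore sharp, as expected there.

**Remark 2.** With $L=0$, part (i) shows that the quenched quantity $\log p(0,t)$ has Gumbel fluctuations of order $t/(\log t)^{1+2/d}$.

Limits are taken along arbitrary sequences of the parameters, and inequalities are meant for large values. Unless indicated, constants $c,C>0$ may depend on $d$, $p$ and on parameters that have been fixed. The notation $(\cdot,\cdot)$ and $\|\cdot\|$ for functions refers to $\ell^2$ or $L^2$. "With high probability" means with probability tending to 1.

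## 3. Spectral estimates on a torus

We first describe a clearing, and then the effect of changing its obstacles. In Sections 3 and 4 the environment lives on $\mathbb T:=(\mathbb Z/n\mathbb Z)^d$, and $v=w_dR^d\to\infty$. The sequence $(v,n)$ is always *admissible*, meaning that $\log n/\log R$ stays in a compact subset of $(3d+7,\infty)$. Multiplying $v$ by a factor bounded away from $0$ and $\infty$ preserves admissibility, so our estimates are uniform under such changes.

Put $\mathcal E(f):=(f,-\Delta f)=\frac1{2d}\sum_{\{x,y\}}(f(x)-f(y))^2$, the sum being over edges. We will use the identity

$$\mathcal E(\chi f)=(\chi^2f,-\Delta f)+\frac1{2d}\sum_{\{x,y\}}f(x)f(y)(\chi(x)-\chi(y))^2.\tag{1}$$

Let $\lambda=\lambda(w)$ be the principal Dirichlet eigenvalue of $\mathbb T\setminus\mathcal G$. Define $V=V(w)\in[0,\infty]$ by $\mathsf E(V)=\lambda$, and set

$$F(u):=\mu(V\ge u),\qquad H(u):=\log F(u)+\nu u,\qquad \Theta:=-\frac1{\mathsf E'(v)}=\frac{dw_d}{2\ell_d}R^{d+2}.$$

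Let $\phi\ge0$ be a principal eigenfunction, zero on $\mathcal G$, with $\|\phi\|^2=\Theta$. The function $\sigma:=(\Delta+\lambda)\phi$ vanishes off $\mathcal G$. At an obstacle it equals the mean of $\phi$ over the neighbors. The form $\mathcal Q(f):=\mathcal E(f)-\lambda\|f\|^2$ satisfies

$$\mathcal Q(\phi+f)=\mathcal Q(f)-2(\sigma,f).\tag{2}$$

Let $\varphi\ge0$ be the principal eigenfunction of the unit ball, extended by zero, with $\|\varphi\|^2=dw_d/(2\ell_d)$. Rellich's identity and the divergence theorem give

$$|\nabla\varphi|^2=2d\ \text{ on the unit sphere},\qquad \|\varphi\|_1^2/\|\varphi\|^2=w_d/\ell_d.\tag{3}$$

### 3.1. The shape of a clearing

Partition $\mathbb T$ into rectangular blocks with sides between $b:=\lceil R^{1/(2d)}\rceil$ and $2b$. Let $\Omega$ be the union of the blocks without obstacles. Define

$$\mathcal R_j:=\{V\ge v-jR^{d-1/4},\ |\Omega|\le v+jR^{d-1/4}\},\qquad\mathcal T:=\mathcal R_1\cap\{V\ge v\}.$$

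Flipping one site changes $|\Omega|$ by at most $CR^{1/2}$.

**Lemma 1.** *There is $\kappa>0$ such that the following hold uniformly over $w\in\mathcal R_3$.*

(i) *$|V-v|\le CR^{d-1/4}$, and the second eigenvalue is at least $(1+\kappa)\lambda$.*

(ii) *There is $x_0\in\mathbb T$ such that $\Phi:=R\varphi((\cdot-x_0)/R)$ satisfies $\|\phi-\Phi\|^2\le R^{d+2-\kappa}$ and $\mathcal E(\phi-\Phi)=o(R^d)$.*

(iii) *$\phi\le e^{-R^\kappa}$ outside $B(x_0,2R)$.*

*Consequently $\sum\sigma=\lambda\|\phi\|_1\le CR^{d-1}$ and $\|\phi\|_1^2/\|\phi\|^2\sim v/\ell_d$.*

*Proof.* Let $f\ge0$ vanish on $\mathcal G$, with $\|f\|=1$ and $\mathcal E(f)\le R^{-7/4}$. Joining each site outside $\Omega$ to an obstacle in its block gives $\|f1_{\Omega^c}\|^2\le Cb^{d+1}\mathcal E(f)\le C/R$.

Let $g(x):=R^{d/2}\tilde f(Rx)$, where $\tilde f$ is the multilinear interpolation of $f$. By convexity, $\frac1{2d}\|\nabla g\|^2\le R^2\mathcal E(f)$. The squared distance from $\tilde f$ to the piecewise constant interpolation is at most $C\mathcal E(f)$. So if $W$ is the union of the unit cubes centered in $\Omega\cap\operatorname{supp}f$, scaled by $1/R$, then $\|g1_{W^c}\|^2\le C/R$. For $g_1:=(g-R^{-1/4})_+$ and $U:=\{g_1>0\}$ we get

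$$|U\setminus W|\le CR^{-1/2},\qquad\|g-g_1\|\le CR^{-1/4}.$$

At most $R^{d+1/2}\ll n$ sites have $R^{d/2}f>R^{-1/4}$. Thus $U$ avoids a coordinate hyperplane in each direction and can be regarded as a subset of $\mathbb R^d$. The Faber–Krahn inequality gives

$$\mathcal E(f)\ge(1-CR^{-1/4})\,\mathsf E\big(|\Omega\cap\operatorname{supp}f|+CR^{d-1/2}\big).\tag{4}$$

(i) Apply (4) to $\phi/\|\phi\|$ to bound $V$. There are two nonnegative functions with disjoint supports and Rayleigh quotients at most the second eigenvalue. Indeed, take the positive and negative parts of a second eigenfunction or, if it has one sign, its modulus and $\phi$. One of the supports contains at most half of $\Omega$, so (4) gives the gap.

(ii) For $f=\phi/\|\phi\|$, the volume of $U$ is $w_d+O(R^{-1/4})$ and its principal eigenvalue is $\ell_d+O(R^{-1/4})$. By the main theorem of [6], the principal eigenvalue of an open set $U$ is at least $(1+c\mathcal A^2)\mathsf E(|U|)$, where $\mathcal A$ is the infimum of $|U\triangle B|/|U|$ over balls of volume $|U|$. Hence $|U\triangle B|\le CR^{-1/8}$ for some unit ball $B$, which we may center at a point $x_0/R$.

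The Sobolev and Hölder inequalities give $\|g_11_{B^c}\|\le R^{-2c}$. Multiply $g_1$ by a cutoff equal to 1 on $B$ and supported in the concentric ball of radius $1+R^{-c}$. The Rayleigh quotient of the product is within $CR^{-c}$ of the principal eigenvalue of that ball. The spectral gap of the ball yields the bound on $\|\phi-\Phi\|$.

Next, $\mathcal E(\phi)\sim\mathcal E(\Phi)$ by Riemann sums. Also $\mathcal E(\phi-\Phi,\Phi)=o(R^d)$, as one sees by approximating $\varphi$ in $H^1$ by a smooth function and summing by parts. These two facts give $\mathcal E(\phi-\Phi)=o(R^d)$.

(iii) The bounds on $|U\setminus W|$, $|U\triangle B|$ and $|\Omega|$ imply $|\Omega\setminus B(x_0,R)|\le CR^{d-1/8}$. By (4), $\mathcal E(f)\ge cR^{-2+1/(4d)}\|f\|^2$ whenever $f$ vanishes on $\mathcal G\cup B(x_0,R)$. Apply this and (1) to $\chi\phi$, where $\chi$ rises linearly from 0 to 1 between the radii $r\ge R$ and $r+s$, with $s:=R^{1-1/(10d)}$. We obtain

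$$\|\phi1_{B(x_0,r+s)^c}\|^2\le CR^{-1/(20d)}\|\phi1_{B(x_0,r-1)^c}\|^2 .$$

Iterating $\lfloor R/(2s)\rfloor$ times proves (iii). The last assertions follow from (ii), (iii) and (3). $\square$

**Lemma 2.** *We have $H(v)=O(R^{d-1/4})$ and $\mu(\mathcal T^c\mid V\ge v)\le e^{-cR^{d-1/4}}$.*

*Proof.* Average $\varphi(\cdot/(R+1))$ over unit cubes. By the Jensen and Poincaré inequalities, the resulting function has Rayleigh quotient at most $\ell_d(R+1)^{-2}(1+CR^{-2})\le\mathsf E(v)$. Requiring its support to be vacant gives $F(v)\ge e^{-\nu v-CR^{d-1}}$.

If $|\Omega|>v+R^{d-1/4}$, some family of at most $CR^{d-1/2}$ blocks, of total volume above $v+R^{d-1/4}$, is vacant. There are at most $\exp(CR^{d-1/2}\log R)$ families. This event therefore has probability at most $e^{-\nu v-cR^{d-1/4}}$. By Lemma 1(i) it contains $\{V>v+CR^{d-1/4}\}$. $\square$

### 3.2. Adding and removing obstacles

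Primes refer to a second environment $w'$.

**Lemma 3.** *Let $w\le w'$, $I:=\mathcal G'\setminus\mathcal G$ and $w\in\mathcal R_3$.*

(i) *If $\sum_I\phi^2\le\Theta/2$, then $V-V'\le C\sum_I\phi^2$.*

(ii) *If $w'\in\mathcal R_3$, then*
$$V-V'=(1+O(R^{-1/4}))\sum_I\phi\,\sigma',\tag{5}$$
$$\mathcal E(\phi-\phi')+R^{-2}\|\phi-\phi'\|^2+R^2\|\lambda\phi-\lambda'\phi'\|^2+\sum_I\sigma'^2\le C(V-V').\tag{6}$$

*Proof.* By (2), $\mathcal Q(\phi1_{I^c})=\mathcal Q(\phi1_I)\le2\sum_I\phi^2$, which gives (i).

In (ii), Lemma 1(i) gives $(\lambda'-\lambda)\Theta=(1+O(R^{-1/4}))(V-V')$. By (2), $\mathcal Q(\phi-\phi')=\mathcal Q(\phi')=(\lambda'-\lambda)\Theta$. Since $(\phi,\phi')\ge0$, the gap gives $\mathcal Q(\phi')\ge\frac\kappa2\lambda\|\phi-\phi'\|^2$. This bounds the first three terms of (6). For the fourth, use $0\le\sigma'\le\Delta(\phi'-\phi)$ on $I$ and $\|\Delta f\|^2\le2\mathcal E(f)$.

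Finally, symmetry of $\Delta$ gives $(\lambda'-\lambda)(\phi,\phi')=(\phi,\sigma')$, and $(\phi,\phi')=\Theta(1+O(R^{-1/4}))$ by (6). This proves (5). $\square$

Let $w^z$ be $w$ flipped at $z$. The *influence* of $z$ is $a_z:=|V(w)-V(w^z)|$. Let $\partial\mathcal G$ be the set of sites, vacant or not, having a neighbor in $\mathcal G$. Put

$$h_z(x):=P_x(T_z\le\tau),\qquad q_z:=-\Delta h_z(z).$$

Thus $q_z$ is the probability that the walk from $z$ hits $\mathcal G\setminus\{z\}$ before returning to $z$. It lies in $[\frac1{2d},1]$ for $z\in\partial\mathcal G$. The quantities $a_z,h_z,q_z$ and the condition $z\in\partial\mathcal G$ do not depend on $w(z)$. Symmetry of $\Delta$ gives

$$b_z:=\lambda(h_z,\phi)=q_z\phi(z)+\sigma(z).\tag{7}$$

After each visit to $\partial\mathcal G$ the walk is killed with probability at least $1/(2d)$. Therefore, on $\mathcal R_3$,

$$\sum_{z\in\partial\mathcal G}h_z(x)\le2d+1,\qquad\sum_{z\in\partial\mathcal G}b_z\le CR^{d-1}.\tag{8}$$

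**Lemma 4.** *Let $w\in\mathcal R_2$, $z\in\partial\mathcal G$ and $\min(a_z,b_z^2/q_z)\le1$. Then $w^z\in\mathcal R_3$, $cb_z^2\le a_z\le Cb_z^2$, and*
$$a_z=(1+O(R^{-1/4}))\,b_z(w)b_z(w^z)/q_z .$$

*Proof.* Membership in $\mathcal R_3$ is clear if $z\in\mathcal G$ or $a_z\le1$, and otherwise follows from Lemma 3(i). The formula is (5) combined with (7). Both eigenfunctions vanish at a neighbor of $z$, so (6) gives $b_z(w)^2+b_z(w^z)^2\le Ca_z$. Inserting this in the formula gives $a_z\le Cb_z(w)^2$. $\square$

### 3.3. Stability of the influences

Put $k_0:=R^{d-9/8}$.

**Lemma 5.** *Let $\psi:[0,\infty]\to[0,1]$ vanish on $[1,\infty]$ and be Lipschitz with constant $\Gamma\ge1$. Let $w\le w'$ belong to $\mathcal R_2$, differ at no more than $k_0$ sites, and satisfy $V-V'\le k_0$. Then*
$$\sum_z\big|\psi(a_z)1_{\partial\mathcal G}(z)-\psi(a'_z)1_{\partial\mathcal G'}(z)\big|\le C\Gamma k_0 .$$

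*Proof.* We first replace $a_z$ by $b_z^2/q_z$. Only the sites of Lemma 4 matter, and they have $a_z,b_z\le C$. By (6) and Lemma 1(iii), the eigenfunctions of $w$ and $w^z$ are both at most $e^{-R^\kappa}$ outside $D:=B(x_0,7R)$. So (6) and (7) give

$$|b_z(w)-b_z(w^z)|\le CR^{-1}(1+\|h_z1_D\|).$$

By (8), the sums of $b_z$ and $b_z^2$ over these sites are at most $CR^{d-1}$, and the sum of $\|h_z1_D\|^2$ is at most $CR^d$. Lemma 4 and the Cauchy–Schwarz inequality give $\sum|a_z-b_z^2/q_z|\le CR^{d-5/4}$ over these sites. The same holds for $w'$.

The function $\psi(b^2/q)$ is $C\Gamma$-Lipschitz on $[0,\infty)\times[\frac1{2d},1]$, and $|\partial\mathcal G'\setminus\partial\mathcal G|\le2dk_0$. It remains to bound the sums of $|q_z-q'_z|$ and $|b_z-b_z'|$ over $\partial\mathcal G$. Let $I:=\mathcal G'\setminus\mathcal G$. Reversing paths at their first visit to $I\setminus\{z\}$ gives $0\le q'_z-q_z\le\sum_{y\in I}h_z(y)$. By (8), the first sum is at most $Ck_0$.

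Also $h_z\ge h_z'$, and the Markov property at the hitting time of $\mathcal G'$ gives $\sum_{z\in\partial\mathcal G}(h_z-h'_z)\le(2d+1)\sum_{y\in I}h'_y$. By (6)–(8) and Lemma 1(iii),

$$\sum_{z\in\partial\mathcal G}|b_z-b_z'|\le C\|\lambda\phi-\lambda'\phi'\|_1+C\sum_I\sigma'\le CR^{d/2-1}\sqrt{k_0}+Ck_0\le Ck_0.\qquad\square$$

## 4. The ratio limit theorem

This section proves that $H(v+s)-H(v)\to0$ for bounded $s$. Modifying the environment requires an a priori bound on $F$ near $v$. We first show that such a bound can be assumed, and then carry out the two modifications.

### 4.1. Reduction to peaks

Call $v$ a *peak* if

$$H(v+s)\le H(v)+1+\nu|s|/2\qquad\text{for }|s|\le v/4.\tag{9}$$

Write $\mu_v:=\mu(\cdot\mid V\ge v)$ and $M:=\lceil R^{3/4}\rceil^{d-1}$.

**Lemma 6.** *Let $m=m(v)$ be either $M$ or a positive constant. Suppose that along every admissible sequence of peaks there are $s_\pm\sim\pm m$ with $H(v+s_\pm)\ge H(v)-o(m)$. Then, for each $\varepsilon>0$ and along every admissible sequence, eventually*
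$$|H(v+s)-H(v)|\le Cm+\varepsilon|s|\qquad\text{for }|s|\le v/8,$$
*where $C$ depends only on $d$ and $p$.*

*Proof.* Let $\varepsilon<\nu/2$ and $u:=v+3m$. The function $H(y)-\varepsilon|y-u|$ is upper semicontinuous, so it has a maximizer $u^*$ in $[u/2,2u]$. Lemma 2 gives $u^*\sim u$. On this interval $H(y)\le H(u^*)+\varepsilon|y-u^*|$, so $u^*$ is a peak.

Between $u$ and $u^*$ we even have $H(y)\le H(u^*)-\varepsilon|y-u^*|$. The hypothesis therefore forces $|u^*-u|\le2m$, so that $u^*\in[v,v+5m]$. Since $F$ is nonincreasing, for $|s|\le v/4$,

$$H(v+s)\le H(u^*)+\varepsilon(|s|+5m)\le H(v)+5\nu m+\varepsilon(|s|+5m).$$

Exchanging $v$ and $v+s$ gives the other inequality. $\square$

**Lemma 7.** *Along peaks, with high $\mu_v$-probability, $w\in\mathcal T$, $\max\sigma\le\log R$ and $B(x_0,R/2)$ is vacant.*

*Proof.* If $w\in\mathcal T$ and $\sigma(z)>\log R$, removing $z$ raises $V$ by at least $c\log^2R$, by (6). The probability that such a site exists is at most $Cn^dF(v+c\log^2R)$, which is $o(F(v))$ by (9).

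Suppose now that $\max\sigma\le\log R$, and let $u:=\phi(\cdot-e)-\phi$ for a unit vector $e$. Then $|u|\le2d\log R$ on $\mathcal G\cup(\mathcal G+e)$, and $(\Delta+\lambda)u=0$ elsewhere. Stop $e^{\lambda s}u(Z_s)$ on hitting this set or at time $R^2$. Since $\|u\|\le CR^{d/2}$ and $\|P_x(Z_{R^2}=\cdot)\|\le CR^{-d/2}$, we get $|u|\le C\log R$ everywhere.

An obstacle in $B(x_0,R/2)$ would then force $\Phi-\phi\ge cR$ on a ball of radius $cR/\log R$. This contradicts Lemma 1(ii). $\square$

### 4.2. Shifting a cylinder

**Lemma 8.** *The hypothesis of Lemma 6 holds for $m=M$.*

*Proof.* Let $w$ be as in Lemma 7, and put $\ell:=\lceil R^{3/4}\rceil$ and $r:=R^{2/3}$. Fix a smooth probability density $\zeta$ supported in the ball of radius $1/4$. Choose $y\in\mathbb Z^d$ with probability proportional to $\zeta(y/R)$, and set

$$K:=x_0+y+\{0,\dots,\lfloor3R\rfloor\}\times\{1,\dots,\ell\}^{d-1}.$$

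Its first slice, the *base*, lies well inside $B(x_0,R/2)$. Its last slice, the *top*, lies well outside $B(x_0,2R)$. Each has $M$ sites. For $e=\pm e_1$, let $w'(x):=w(x-e)$ on $K$ and $w':=w$ elsewhere.

*A test function.* Write $\phi_e:=\phi(\cdot-e)$, $\sigma_e:=\sigma(\cdot-e)$ and $u:=\phi_e-\phi$. Let $\partial_rK$ be the set of sites within distance $r+2$ of both $K$ and $K^c$. Define

$$\chi:=\begin{cases}1\wedge(\operatorname{dist}(\cdot,K^c)/r)&\text{where }u>0,\\ (1-\operatorname{dist}(\cdot,K)/r)_+&\text{where }u\le0.\end{cases}$$

Then $f:=\phi+\chi u$ vanishes on $\mathcal G\setminus K$ and on $(\mathcal G+e)\cap K$, hence on $\mathcal G'$.

Put $j_1:=\sigma\phi_e$ and $j_2:=\sigma_e\phi$. Then $u\sigma=j_1$ and $u(-\Delta-\lambda)u=j_1+j_2$. Apply (1) to $\chi u$. Edges with $u(x)u(y)\le0$ make a nonpositive contribution, and along the others $\chi$ changes by at most $1/r$. With (2) this gives

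$$\mathcal Q(f)\le-\sum_K(j_1-j_2)+C\sum_{\partial_rK}(j_1+j_2+r^{-2}u^2).\tag{10}$$

*Averaging over $y$.* Since $\max\sigma\le\log R$, the summand in the last term has total mass at most $CR^{d-1}\log R$ over $\mathbb T$. A given site belongs to $\partial_rK$ with probability at most $CMR^{1-d}r/\ell$. So the last term of (10) has mean $o(M)$.

Let $\Xi(x)$ be the probability that $x\in K$. Then $\Xi(x_0+x)=MR^{1-d}\xi_R(x/R)$, where $\xi_R$ converges with all its derivatives to $\xi(x):=\int_0^3\zeta(x-se_1)ds$. Since $j_1-j_2=u\Delta\phi-\phi\Delta u$, the mean of $\sum_K(j_1-j_2)$ is

$$\big(u,\ \Xi\Delta\phi-\Delta(\Xi\phi)\big).$$

The second factor involves only $\phi\Delta\Xi$ and products of first differences of $\Xi$ and $\phi$. Lemma 1(ii) therefore allows us to replace $\phi$ by $\Phi$ with an error $o(M)$. Let $B$ be the unit ball and $\mathbf n$ its outer normal. After division by $M$, the expression converges to

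$$\frac1{2d}\int_B\partial_e\varphi\,\big(\nabla^2(\xi\varphi)-\xi\nabla^2\varphi\big)=\frac1{2d}\int_{\partial B}\xi\,|\nabla\varphi|^2\,e\cdot\mathbf n=\int_B\partial_e\xi=\pm1 .$$

Here we used Green's formula, (3), and $\partial_1\xi=\zeta$ on $B$.

Thus some $K$ has $\mathcal Q(f)\le\mp M+o(M)$. Moreover $\|f\|^2=\Theta(1+O(1/R))$, and setting $f$ to zero on the top changes both quantities by $o(1)$. Hence $V\ge v\pm M-o(M)$ for every environment that agrees with $w'$ off the top. The error is uniform in $w$.

*Comparing probabilities.* For each sign, one of the $n^d$ possible cylinders serves a set of environments of probability at least $F(v)/(2n^d)$. Fix that cylinder. For $e=e_1$, the map $w\mapsto w'$ forgets the top and inserts a vacant slice. The image has at least $e^{-\nu M}$ times the original probability. For $e=-e_1$, it deletes the vacant base, and leaving the new top unrestricted multiplies the probability by $e^{\nu M}$. Therefore

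$$F(v\pm M-o(M))\ge\tfrac12n^{-d}e^{\mp\nu M}F(v).$$

Since $\log n=o(M)$, the lemma follows. $\square$

### 4.3. Sites of small influence

Fix $\delta\in(0,1/4)$ and put $l:=\log R$. For integers $l/2\le i\le2\delta l^6$, let

$$\delta_i:=il^{-6},\qquad\psi_i(a):=(1-l^6|a-\delta_i|)_+ .$$

Then $\sum_i\psi_i=1$ on $[l^{-5},\delta]$. Define

$$A_i^+:=\frac{1-p}{R^{d-1}}\sum_{z\in\partial\mathcal G\cap\mathcal G}\psi_i(a_z),\qquad A_i^-:=\frac p{R^{d-1}}\sum_{z\in\partial\mathcal G\setminus\mathcal G}\psi_i(a_z),\qquad A_i:=A_i^++A_i^- .$$

For any pair of environments as in Lemma 5,

$$|A_i^+(w)-A_i^+(w')|+|A_i^-(w)-A_i^-(w')|\le\omega:=R^{-1/9}.\tag{11}$$

**Lemma 9.** *Along peaks, $\sum_iA_i>1/l$ with high $\mu_v$-probability.*

*Proof.* We create a site of small influence by digging a dead end. Let $m$ be a large fixed integer. In this proof, constants depending on $m$ carry a subscript.

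*Many locations.* Let $w\in\mathcal T$. By Lemma 1, at least $cR^{d-1}$ lines parallel to $e_1$ meet both $\{\phi\ge1\}$ and $\{\phi<1\}$. So at least $cR^{d-1}$ sites $y$ have $\phi(y)<1\le\phi(y+e_1)$. For $h:=m^{d+2}$,

$$\mathcal E(\phi\wedge h)\le\mathcal E(\phi,\phi\wedge h)=\lambda(\phi,\phi\wedge h)\le ChR^{d-1}.$$

If $\phi$ exceeds $h$ somewhere in $\Lambda(y,m+1)$, that box carries energy at least $ch^2/m$ for $\phi\wedge h$. This happens for at most $Cm^{d+1}R^{d-1}/h$ of our sites. For large $m$, at least $cR^{d-1}$ sites $y$ remain with $\phi\le h$ on $\Lambda(y,m+1)$.

*Filling a box.* For such a $y$, obtain $w^0$ by filling $\Lambda(y,m)$ with obstacles. Lemma 3(i) gives $V-V^0\le m^C$. By (6), $\sigma^0=\Delta\phi^0\le m^C$ on the box.

The diagonal of $(R^{-2}-\Delta)^{-1}$ is at most $Cl$, so $f(x)^2\le Cl(\mathcal E(f)+R^{-2}\|f\|^2)$ for all $f$. Take $f=\phi-\phi^0$ and $x=y+e_1$. Then (6) gives $V-V^0\ge c/l$. By (5), some site $z_1$ of the box has $\sigma^0(z_1)\ge c_m/l$. This site lies on a face of the box.

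*Digging.* Use coordinates centered at $y$ in which the first coordinate of $z_1$ is $m$. Starting from $z_1$, move each other coordinate that equals $\pm m$ one step inward. Then lower the first coordinate from $m$ to 0. Call this path $z_1,\dots,z_j$, and obtain $w'$ from $w^0$ by making it vacant. As $d\ge2$, each $z_k$ has an obstacle neighbor in $w'$. The last $m$ sites have no vacant neighbors other than their neighbors along the path.

Put $\Gamma:=\max_k\phi'(z_k)$. By (5) and (6),

$$c\max\{\Gamma^2,\sigma^0(z_1)^2\}\le V'-V^0\le m^C\Gamma .$$

Thus $c_ml^{-2}\le\Gamma\le m^C$. The eigenvalue equation gives $\phi'(z_{k+1})\ge\phi'(z_k)/(2d)$ along the path. At each of the last $m$ sites it gives $\phi'(z_{k-1})\ge2\phi'(z_k)$, by backward induction and $2d(1-\lambda')\ge3$. Hence

$$c_ml^{-2}\le\phi'(z_j)\le2^{-m}m^C.$$

By Lemma 4, $a_{z_j}(w')\in[l^{-5},\delta]$ once $m$ is large enough.

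*Counting.* Let $\mathcal W:=\mathcal T\cap\{\sum_iA_i\le1/l\}$. For $w\in\mathcal W$, two applications of (11) give $\sum_iA_i(w')\le2/l$. So, given $w'$, there are at most $CR^{d-1}/l$ possibilities for $z_j$, and at most $C_mR^{d-1}/l$ for $(w,y)$. Also $\mu(w)\le C_m\mu(w')$ and $V'\ge v-C_m$. Summing over $(w,y)$ gives

$$\mu(\mathcal W)\le C_ml^{-1}F(v-C_m),$$

which is $o(F(v))$ by (9). $\square$

### 4.4. Bounded increments

**Lemma 10.** *Along peaks, $H(v+s)\ge H(v)-o(1)$ for each fixed $s\in\mathbb R$.*

*Proof.* Let the Markov kernel $P_i^+$ remove an obstacle $z\in\partial\mathcal G$, chosen with probability proportional to $\psi_i(a_z)$. Let $P_i^-$ add an obstacle at a vacant site of $\partial\mathcal G$, chosen in the same way. The weight of $z$ does not depend on $w(z)$, so

$$\mu(w)A_i^+(w)P_i^+(w,w')=\mu(w')A_i^-(w')P_i^-(w',w).\tag{12}$$

A trajectory of $P_i^\pm$ of length $k\le k_0$ starting in $\mathcal T$ stays in $\mathcal R_2$, and (11) compares each of its points with the first. It ends in $\{V\ge v\pm k\delta_i-kl^{-6}\}$. Define

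$$r_i^\pm(w):=\frac{(A_i^\pm(w)-\omega)_+}{A_i^\mp(w)+\omega}.$$

If $r_i^\pm(w)>0$, the chain can run for $k_0$ steps. Multiply (12) along trajectories and sum. Since the reversed trajectories from any endpoint have total probability at most 1, every $\mathcal W\subset\mathcal T$ satisfies

$$\mu\big(\text{endpoints of $k$-step trajectories of }P_i^\pm\text{ from }\mathcal W\big)\ge\sum_{w\in\mathcal W}\mu(w)\,r_i^\pm(w)^k.\tag{13}$$

*Long trajectories determine the ratios.* Take $k:=\lceil Ml/\delta_i\rceil$. This is at most $k_0$, because $M\le CR^{d-5/4}$. By Lemmas 6 and 8, uniformly in $i$,

$$F(v\pm k\delta_i-kl^{-6})=F(v)\exp\{\mp\nu k\delta_i+o(Ml)\}.$$

So (13) shows that $\mathcal T\cap\{r_i^\pm>e^{(\mp\nu+\delta)\delta_i}\}$ has $\mu_v$-probability at most $e^{-\delta Ml/2}$. With high probability, therefore, $r_i^\pm\le e^{(\mp\nu+\delta)\delta_i}$ for all $i$ and both signs.

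If also $A_i\ge l^{-8}$, these bounds force $A_i^\pm\ge cl^{-8}$. Then $r_i^+r_i^-\ge1-C\omega l^8\ge e^{-\delta\delta_i}$. Thus, with high probability,

$$r_i^\pm\ge e^{(\mp\nu-2\delta)\delta_i}\qquad\text{whenever }A_i\ge l^{-8}.\tag{14}$$

*Short trajectories.* There are at most $l^6$ indices. By averaging, there is a deterministic $\eta\in[l^{-8},2l^{-8}]$ such that with high probability no $A_i$ is within $2\omega$ of $\eta$. Restrict to the $w\in\mathcal T$ satisfying this condition, (14) and the conclusion of Lemma 9. Partition them into sets $\mathcal W_i$ according to the least $i$ with $A_i>\eta$. Such an index exists by Lemma 9. By (11) it is constant along trajectories, so trajectories from different $\mathcal W_i$ have different endpoints.

Let $\pm$ be the sign of $s+3\delta$. Apply (13) to $\mathcal W_i$ with $k=\lfloor|s+3\delta|/\delta_i\rfloor$. The endpoints have $V\ge v+s$. Summing over $i$ and using (14),

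$$F(v+s)\ge(1-o(1))F(v)\exp\{-\nu s-C(1+|s|)\delta\},$$

with $C$ independent of $\delta$. Let $\delta\to0$. $\square$

Lemma 6 now applies with an arbitrarily small constant $m$, which proves the following.

**Proposition 1.** *Along every admissible sequence, $F(v+s)\sim e^{-\nu s}F(v)$ uniformly for bounded $s$, and $v$ is eventually a peak.*

## 5. The density of states and the lowest eigenvalues

We pass from the torus to the lattice, first for mean eigenvalue counts and then for the eigenvalues themselves.

### 5.1. Proof of Theorem 2

We use a periodic approximation, in the spirit of [15]. Put $N_n:=n^{-d}\langle\mathcal M_{\mathbb T}\rangle$. On $\mathcal T$ exactly one eigenvalue is at most $\mathsf E(v)$. So Lemma 2 gives $n^dN_n(\mathsf E(v))\sim F(v)$.

The measures $dN$ and $dN_n$ live on $[0,2]$ and have the same moments up to order $k:=\lfloor n/3\rfloor$. Let $\eta:=R^{-d-3}$, and integrate against both measures the polynomial

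$$x\mapsto \operatorname{Prob}\big(\operatorname{Bin}(k,x/2)\le k(E+\eta/2)/2\big).$$

Hoeffding's inequality gives $N(E)\le N_n(E+\eta)+2e^{-k\eta^2/8}$, and likewise with $N$ and $N_n$ exchanged. Here $k\eta^2\ge R^{d+1}$, while shifting $\mathsf E(v)$ by $\eta$ shifts $v$ by $O(1/R)$. By Lemma 2 and Proposition 1,

$$F(v)\sim n^dN(\mathsf E(v)),\tag{15}$$

and Theorem 2 follows. $\square$

In particular $N(N^{-1}(u))\sim u$ as $u\to0$, and Lemma 2 gives $\nu v_L\sim d\log L$. Iterating Theorem 2 shows that, for each $\varepsilon>0$ and all sufficiently large $v$ and $v+s$,

$$N(\mathsf E(v+s))\le2N(\mathsf E(v))\,e^{-\nu s+\varepsilon|s|}.\tag{16}$$

### 5.2. Independent cubes

Let $Q:=\{1,\dots,n-1\}^d$ and $Q_i:=ni+Q$ for $i\in\mathbb Z^d$.

**Lemma 11.** *Along admissible sequences, $\mu(\lambda(Q)\le\mathsf E(v))\sim n^dN(\mathsf E(v))$. If $1-p>p_c$, then conditionally on this event, with high probability some $y\in Q\cap\mathcal C_\infty$ satisfies $p(y,t)\ge e^{-t\lambda(Q)}$ for all $t$.*

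*Proof.* Regard $Q$ as a subset of $\mathbb T$. The event is contained in $\{V\ge v\}$. By Proposition 1 and translation invariance, the following hold with high $\mu_v$-probability: $V\ge v+1/R$, the conclusions of Lemma 1 hold with $B(x_0,3R)\subset Q$, and $B(x_0,R/2)$ is vacant (Lemma 7). The test function $\phi1_Q$ then gives $\lambda(Q)\le\mathsf E(v)$. With (15), this proves the first claim.

For the second, the event is decreasing in $w$. By the Harris inequality and estimate (a) of Section 7.2, conditionally on it every ball of radius $R/2$ centered in $Q$ meets $\mathcal C_\infty$ with high probability.

Apply Lemmas 1 and 3 with $\mathbb T\setminus Q$ filled with obstacles. The principal eigenvalue of $Q\setminus\mathcal G$ is simple, and its eigenfunction is close to $\phi$. Its support is therefore a single component, which meets the vacant ball $B(x_0,R/2)$ and so lies in $\mathcal C_\infty$. Take for $y$ a maximum point of this eigenfunction. $\square$

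*Proof of Theorem 3.* Counting functions are superadditive over disjoint, nonadjacent sets. Tiling the lattice by translates of $\Lambda_L$ separated by single layers gives

$$\langle\mathcal M_{\Lambda_L}(E)\rangle\le(2L+2)^dN(E).\tag{17}$$

Take $v=v_L$, $n=\lceil R^{3d+8}\rceil$ and $E=\mathsf E(v_L+s)$ with $s$ bounded. Superadditivity also gives

$$\mathcal M_{\Lambda_L}(E)\ge\#\{i:Q_i\subset\Lambda_L,\ \lambda(Q_i)\le E\}.\tag{18}$$

By (17), Lemma 11 and Theorem 2, both sides have mean $e^{-\nu s}+o(1)$. They are integers, so equality holds in (18) with high probability. The $\lambda(Q_i)$ are independent and identically distributed. Hence the counts on the right, at finitely many levels, converge to those of a Poisson process. Finally, $d^2\log L\,(E-E_L)/(2E_L)\to-\nu s$. $\square$

We record a consequence of superadditivity. If equality holds in (18) and $D\subset\Lambda_L$ has $\lambda(D)\le E$, then

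$$\lambda(Q_i)\le E\ \text{ for some cube }Q_i\text{ within distance 1 of }D.\tag{19}$$

## 6. The convergence to stable laws

We prove parts (iii) and (iv) of Theorem 1, first for a sum over independent tori and then for $S$. The minimizer $u$ of $\nu u+t\mathsf E(u)$ satisfies $\nu u=\frac2dt\mathsf E(u)=\gamma_1c_2t^{d/(d+2)}$. Thus $v_L/u\to\gamma/\gamma_1$, and

$$\alpha_t\to\alpha=(\gamma/\gamma_1)^{(d+2)/d}\in(0,2].$$

Take $v=v_L$ and $n:=\lceil t^{2d+2}\rceil$, which is admissible. Put $J:=\lfloor(2L+1)/n\rfloor^d$. Let $Y$ be the sum of the survival probabilities on $\mathbb T$ over all starting points, divided by $\mathsf B$.

### 6.1. Sums of independent variables

**Lemma 12.** *For $y>0$, $J\mu(Y>y)\to y^{-\alpha}$. For each $\varepsilon>0$ and large $t$,*
$$J\mu(Y>y)\le Cy^{-\alpha}e^{\varepsilon|\log y|}\qquad\text{for all }y>0.$$

*Proof.* Put $W:=e^{t(E_L-\lambda)}$. The spectral expansion gives $Y\le n^dW$. Convexity of $\mathsf E$ gives $\log W\le\nu(V-v_L)/\alpha_t$, with a difference $o(1)$ when $V-v_L$ is bounded.

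By (15) and Theorem 2, $JF(v_L+s)\to e^{-\nu s}$. For any fixed $A$ and $\varepsilon$ we also have

$$JF(v_L+s)\le Ce^{-\nu s+\varepsilon|s|}\qquad(s\le Av_L).\tag{20}$$

For $v_L+s\ge\eta v_L$ this follows from (15) and (16). For the remaining $s$, with $\eta$ small, it follows from $J=e^{\nu v_L(1+o(1))}$.

Since $Y\le e^{Cv_L}$, (20) covers all relevant $y$. It gives the required bound when $|\log y|\ge\log^2t$, because the factor $n^d$ is then absorbed by $e^{\varepsilon|\log y|}$.

If $|\log y|<\log^2t$, then $Y>y$ forces $V\ge v':=v_L-C\log^2t$. On the set $\mathcal T$ associated with $v'$, Lemma 1 gives, uniformly,

$$Y=\mathsf B^{-1}e^{-t\lambda}\Big(\|\phi\|_1^2/\|\phi\|^2+O(n^de^{-\kappa t\lambda})\Big)=(1+o(1))W.$$

By Lemma 2 and (20), the rest of $\{V\ge v'\}$ has probability at most $J^{-1}e^{-cR^{d-1/4}}$. Both assertions follow. $\square$

Let $Y_1,\dots,Y_J$ be independent copies of $Y$, and put $\varsigma^2:=J\langle(Y\wedge1)^2\rangle$ and $y_0:=|\Lambda_L|^{-2}$. The event $Y>y_0$ forces $\lambda\le CE_L$, so $\mu(Y>y_0)\to0$ by Lemma 2.

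Suppose $\alpha<2$. Lemma 12 gives convergence of the tails and $\lim_{\eta\to0}\limsup_tJ\langle Y^21_{Y\le\eta}\rangle=0$. It also controls the first moment near 0 when $\alpha<1$, and near $\infty$ when $\alpha>1$. The convergence criterion for triangular arrays [17, Theorem 3.3], recalled as Theorem 4 of [3], yields

$$\sum_iY_i-J\langle k_\alpha(Y)\rangle\to X_\alpha .$$

Suppose $\alpha=2$. Fatou's lemma gives $\varsigma\to\infty$, while $J\langle(Y-1)_+\rangle$ stays bounded. Moreover

$$J\langle Y\wedge1\rangle^2\le2Jy_0^2+2\mu(Y>y_0)\varsigma^2=o(\varsigma^2).$$

Lindeberg's theorem for the bounded variables $Y_i\wedge1$ gives $\varsigma^{-1}\sum_i(Y_i-\langle Y\rangle)\to\mathcal N(0,1)$.

### 6.2. The boundary terms

Let $\tilde p(x)$ be the probability of surviving until time $t$ without leaving $\Lambda(x,t)$. It differs from the survival probability by at most $Ce^{-ct}$, both on $\mathbb Z^d$ and on $\mathbb T$. Also $|\Lambda_L|/\mathsf B=e^{o(t)}$. Place $J$ disjoint cubes of side $n$ in $\Lambda_L$ and turn each into a torus. Up to a deterministically bounded error $o(1)$,

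$$S/\mathsf B=\sum_iY_i+\Sigma_1-\Sigma_2 .$$

Here $\Sigma_1$ sums $\tilde p(x)/\mathsf B$ over the $x\in\Lambda_L$ for which $\Lambda(x,t)$ is not contained in a cube. The term $\Sigma_2$ is the corresponding sum near the seams of the tori. Each has at most $J':=C|\Lambda_L|t/n$ summands, distributed as $X:=\tilde p(0)/\mathsf B$. Within each sum, a summand is independent of all but $Ct^d$ others.

The variable $Y$ dominates the maximum of $\lfloor n/(3t)\rfloor^d$ independent copies of $X$. Since $\mu(Y>y_0)\to0$, we get $\mu(X>y)\le C(t/n)^d\mu(Y>y)$ for $y\ge y_0$. Thus, for nondecreasing $g$ with $0\le g(y)\le y$,

$$J'\langle g(X)\rangle\le Ct^{-d-1}J\langle g(Y)\rangle+|\Lambda_L|^{-1}.\tag{21}$$

Taking $g=1_{y>1}$ shows that with high probability no summand exceeds 1. Taking $g=(y\wedge1)^2$ shows that, after truncating the summands at 1, each $\Sigma_k$ has variance $O((1+\varsigma^2)/t)$. This is negligible, because $\varsigma$ is bounded for $\alpha<2$ and is the normalization for $\alpha=2$.

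For $\alpha<1$, the truncated means tend to 0, by (21) with $g=y\wedge1$. For $\alpha>1$, they differ from the full means by $o(1)$, by (21) with $g=(y-1)_+$. For $\alpha=1$, we include them in $A(t)$. This proves parts (iii) and (iv). $\square$

## 7. The intermediate and quenched asymptotics

In these regimes a single clearing determines $\log S$ to the required precision. In Case 1 the cost of reaching it also matters.

### 7.1. Intermediate asymptotics

In Case 2, $\alpha_t\to0$. Let $U_L(t)$ be defined as $S$, with additional killing outside $\Lambda_L$. Fix $\varepsilon>0$ and put $L':=\lceil(1+\varepsilon)L\rceil$. Since $L\ge t$,

$$U_L(t)\le S\le U_{L'}(t)+C|\Lambda_L|e^{-ct}.$$

The heat kernel bound $Cs^{-d/2}$ at time $s=1/\lambda$ shows that an eigenfunction $f$ with eigenvalue $\lambda$ has $\|f\|_1^2\ge c\lambda^{-d/2}\|f\|^2$. So $U_L(t)\ge cv_Le^{-t\lambda(\Lambda_L)}$ with high probability.

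For the upper bound, let $t_0:=2\alpha_tt\le t$. Part (iii) applies to the pair $(t_0,L')$ with $\alpha=1/2$. Together with Theorem 3, it shows that $v_L^{-1}e^{t_0\lambda(\Lambda_{L'})}U_{L'}(t_0)$ is bounded in probability. By the spectral expansion this quantity is nonincreasing in time, so the same is true at time $t$.

Hence, up to terms tending to zero in probability,

$$\alpha_tt\,(E_L-\lambda(\Lambda_L))\le\alpha_t\log(S/\mathsf B)\le\alpha_tt\,(E_L-\lambda(\Lambda_{L'})).$$

By Theorems 2 and 3, the outer terms converge in distribution to $\mathsf G$ and $\mathsf G+d\log(1+\varepsilon)$. Letting $\varepsilon\to0$ proves part (ii). $\square$

### 7.2. The cost of reaching a clearing

Assume $1-p>p_c$. We use the standard supercritical estimates [1, 11], in their site versions. Each of the following events has probability at most $Ce^{-cr}$:

- (a) $\Lambda_r$ misses $\mathcal C_\infty$.
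- (b) The vacant cluster of 0 is finite and has diameter at least $r$.
- (c) Two given sites $x,y$ lie in $\mathcal C_\infty$ at graph distance more than $r$, where $r\ge C|x-y|$.

There is a norm $\beta$ such that, in probability as $r\to\infty$,

$$\max_{x,y\in\Lambda_r\cap\mathcal C_\infty}\big|\log P_x(T_y<\tau)+\beta(y-x)\big|=o(r).\tag{22}$$

See [16] for much more general shape theorems. We recall the argument. The function $-\log P_x(T_y<\tau)$ satisfies the triangle inequality and is at most $\log(2d)$ times the graph distance. Replace $x$ and $y$ by their nearest points in $\mathcal C_\infty$. By (a) and (c) the result is integrable, and Kingman's theorem defines $\beta$. It is symmetric by reflection, and positive because $\langle P_0(T_y<\tau)\rangle\le(1-p)^{|y|}$. Convergence on a grid of mesh $\varepsilon r$, together with (a) and (c), gives (22).

Let $L,\theta,\mathcal V$ be as in Case 1. Put $\rho:=1/\theta$ and $E_*=\mathsf E(v):=N^{-1}(1/\mathcal V)$. Then $\mathcal V\asymp(L+\rho)^d$, $\nu v\sim d\log t$ and $\theta t\sim\nu\Theta$. Let $\tau_D$ be the first time the walk hits $\mathcal G$ or leaves $D$.

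**Lemma 13.** *Fix $A$ and $\varepsilon>0$. With high probability, for all $D\subset\Lambda_{At}$, all $0\le E\le\min\{2E_*,\lambda(D)-R^{-d-3}\}$ and all $x,y\in D$,*
$$\mathbf E_x\big[e^{ET_y};T_y<\tau_D\big]\le\exp\{-(1-\varepsilon)\beta(y-x)+\log^3t\}.$$

*Proof.* Give a path of $k$ steps in $D\setminus\mathcal G$ the weight $(2d(1-E))^{-k}$. The left side is at most the total weight of the paths from $x$ to $y$. The total weight between any two sites is bounded by the norm of the resolvent, hence by $R^{d+3}$.

Let $\eta$ be small and $\ell:=\lceil R^{1/2}\rceil$. In this proof $c$ and $C$ do not depend on $\eta$. Divide $\mathbb Z^d$ into cells of side $\lceil\eta\ell\rceil$. Let $T$ be the first time the walk is at sup-distance $\ell$ from its start. Call a cell *good* if

$$P_{x'}(Z_T=y',\,T<\tau)\le e^{-(1-\eta)\beta(y'-x')}$$

for all $x'$ in the cell and all $y'$. By (22) and (b), a cell is good with probability tending to 1. These events have a finite range of dependence in cell units.

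Consider sequences of $k$ distinct cells starting in $\Lambda_{At}$, with consecutive cells within distance $2\ell$. There are at most $Ct^dC_\eta^k$ of them. By a union bound, with high probability each contains at most $\eta k+\log t$ bad cells. Also, since $E\ell^2\to0$, Hölder's inequality gives

$$\mathbf E_{x'}[e^{ET};Z_T=y',T<\tau]\le2P_{x'}(Z_T=y',T<\tau)^{1-\eta}.$$

Now decompose a path from $x_0:=x$ to $y$. Given $x_i$, let $x_i'$ be the position at the last visit to the cell of $x_i$. Let $x_{i+1}$ be the first subsequent site at sup-distance $\ell$ from $x_i'$. If there is none, stop and put $k:=i$. The cells of $x_0,\dots,x_k$ are distinct. The sum $\Sigma:=\sum_{i<k}\beta(x_{i+1}-x_i')$ satisfies

$$\Sigma\ge ck\ell,\qquad\beta(y-x)\le(1+C\eta)\Sigma+C\ell .$$

The paths with given points $x_i,x_i'$ therefore have total weight at most

$$(2R^{d+3})^{k+1}e^{-(1-2\eta)\Sigma+C\ell(\eta k+\log t)}\le(2R^{d+3})^{k+1}e^{-(1-C\eta)\beta(y-x)-\eta k\ell+C\ell\log t}.$$

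There are at most $(C\ell)^{2d(k+1)}$ choices of these points. Since $\eta\ell\gg\log R$, we can sum over $k$. Choosing $C\eta\le\varepsilon$ finishes the proof. $\square$

### 7.3. Quenched asymptotics

Take $n=\lceil R^{3d+8}\rceil$, and put

$$\xi(D):=\theta t(E_*-\lambda(D)),\qquad r_i:=\theta\operatorname{dist}_\beta(Q_i,\Lambda_L),\qquad \Upsilon:=\theta(\log S+tE_*).$$

By Lemma 11 and Theorem 2, $\mu(\xi(Q_i)\ge s)\sim n^de^{-s}/\mathcal V$ uniformly for bounded $s$. Since $\theta n\to0$, we have $\sum_in^de^{-r_i}\sim\mathcal V$ and $\sum_in^de^{-r_i/2}\le C\mathcal V$. For fixed $A$, $x$ and $0\le\varepsilon\le1/4$, independence gives

$$\begin{aligned}&\mu\big(\xi(Q_i)<x+(1-\varepsilon)r_i\text{ whenever }r_i\le A\big)\\&\qquad=\exp\{-e^{-x}(1+O(\varepsilon)+O(e^{-A/4}))\}+o(1).\end{aligned}\tag{23}$$

Passing to subsequences, assume that $L$ is constant or tends to infinity, and that $L/\rho$ is bounded or tends to infinity. Conditioning on $\Lambda_L\cap\mathcal C_\infty\ne\varnothing$ does not affect (23). If $L\to\infty$, this event has probability tending to 1. If $L$ is constant, it can be approximated by local events, and finitely many cubes can be omitted from (23).

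*Lower bound.* The expected number of cubes with $r_i\le A$ and $\xi(Q_i)\ge x$ is bounded. By Lemma 11, with high probability each of them contains a site $y\in\mathcal C_\infty$ with $p(y,t)\ge e^{-t\lambda(Q_i)}$.

If $L\gg\rho$, we may restrict (23) to cubes inside $\Lambda_L$, and for those $\Upsilon\ge\xi(Q_i)$. If $L=O(\rho)$, every site of $\Lambda_L$ is within $o(\rho)$ of $\Lambda_L\cap\mathcal C_\infty$ with high probability. This follows from the conditioning when $L\le\sqrt\rho$, and from (a) otherwise. The inequality $p(x',t)\ge P_{x'}(T_y<\tau)p(y,t)$ and (22) then give $\Upsilon\ge\xi(Q_i)-r_i-o(1)$.

Using (23) with $\varepsilon=0$ and letting $A\to\infty$, we find that the conditional probability of $\{\Upsilon\le x\}$ has upper limit at most $\exp(-e^{-x})$.

*Upper bound.* Fix a small $\varepsilon>0$, and let $D_j:=\{z:\operatorname{dist}_\beta(z,\Lambda_L)\le j\varepsilon\rho\}$. Paths leaving $\Lambda_{2t}$ contribute at most $Ct^de^{-ct}$ to $S$, which is negligible. Classify the others by the least $j\ge1$ for which they stay in $D_j$. All the sets involved lie in $\Lambda_{Ct}$. By Theorem 3, with high probability they satisfy $E_*/2\le\lambda(D_j)\le2E_*$.

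The class $j=1$ contributes at most $t^Ce^{-t\lambda(D_1)}$. A path of class $j\ge2$ visits some $y\in D_j\setminus D_{j-1}$. Put $E:=\lambda(D_j)-R^{-d-3}$. Apply the Markov property at $T_y$, the bound $P_y(\tau_{D_j}>s)\le|D_j|^{1/2}e^{-Es}$, and Lemma 13. Since $\theta tR^{-d-3}\to0$ and $\theta\log^3t\to0$, with high probability

$$\Upsilon\le\max_{j\ge1}\big\{\xi(D_j)-(1-\varepsilon)(j-1)\varepsilon\big\}+o(1).$$

By (16), (17) and convexity of $\mathsf E$, we have $\mu(\xi(D_j)\ge s)\le C(1+j\varepsilon)^de^{-s/2}$ for $s\ge0$. So the probability that a term with $j\varepsilon>A-1$ reaches $x$ is small for large $A$, uniformly in $t$.

The remaining finitely many $D_j$ lie in a box of volume comparable to $\mathcal V$, where (19) applies. If one of their terms reaches $x$, then with high probability some cube has $r_i\le A$ and $\xi(Q_i)\ge x-2\varepsilon+(1-\varepsilon)r_i$. Apply (23), and let $A\to\infty$ and then $\varepsilon\to0$. The conditional probability of $\{\Upsilon\le x\}$ has lower limit at least $\exp(-e^{-x})$. This proves part (i) and completes the proof of Theorem 1. $\square$
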